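# Multiphase Whitham modulation theory for the KPII equation: hyperbolicity and well-posedness in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The genus-$N$ Whitham equations of the Kadomtsev–Petviashvili II (KPII) equation are written, for every $N$, as a closed system for the wave vectors, the wave actions and the mean flow. The fluxes are derivatives of a single function, which is given by an electrostatic equilibrium problem. The system is not strictly hyperbolic in general, but its symbol is diagonalized analytically by direction-dependent Riemann-type variables. These variables are used to prove that the initial value problem is locally well-posed in $H^s(\mathbb R^2)$, $s>2$, for any genus and amplitude. It also follows that all real regular finite-gap solutions are stable within Whitham theory to modulations in every direction, and that genuinely two-dimensional global solutions exist.

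## 1. Introduction

The rapid oscillations created by weak dispersion are described by Whitham's modulation equations [1]. For the Korteweg–de Vries (KdV) equation, the $N$-phase modulation equations have Riemann invariants [2] and are strictly hyperbolic [3], so their initial value problem can be solved. Here we study the corresponding question for the KPII equation
$$u_t+6uu_x+\epsilon^2u_{xxx}+3v_y=0,\qquad v_x=u_y .\tag{1.1}$$
(The factor 3 can be removed by rescaling $y$ and $v$.)

Ablowitz, Biondini and Wang [4] obtained the genus-1 KP-Whitham system in Riemann-type variables. They used it to show that the cnoidal waves of KPII are stable to modulations independent of $x$, and they listed higher genus and global existence as open problems. Later work treated related equations [5], limits and reductions of the genus-1 system [6,7], lumps [8] and soliton junctions [9]. In arbitrary genus, Krichever [10] had given the modulation equations implicitly, as an identity between differentials on a moving Riemann surface. To our knowledge, the published work on these equations concerns their algebraic structure and special solutions, and does not solve the Cauchy problem for general non-analytic data.

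Our main result concerns the *genus-$N$ KP-Whitham system*
$$\partial_tk_j+\partial_x\omega_j=0,\qquad \partial_tl_j+\partial_y\omega_j=0,\qquad \partial_yk_j=\partial_xl_j,\tag{1.2a}$$
$$\partial_tI_j+\partial_xF_j+\partial_yG_j=0,\qquad j=1,\dots,N,\tag{1.2b}$$
$$\bar u_t+\partial_x(3\bar u^2+6\,k\cdot I)+3\bar v_y=0,\qquad \bar v_x=\bar u_y,\tag{1.2c}$$
where
$$\omega_j=\frac{\partial\mathcal H}{\partial I_j}+6\bar uk_j,\qquad F_j=\frac{\partial\mathcal H}{\partial k_j}+6\bar uI_j,\qquad G_j=\frac{\partial\mathcal H}{\partial l_j}.\tag{1.3}$$
The function $\mathcal H$, given by (2.6)–(2.7), is real-analytic on
$$\mathcal P_N=\{(k,l,I)\in\mathbb R^{3N}:\ k_j>0,\ I_j>0,\ (k_i,l_i)\ne(k_j,l_j)\text{ for }i\neq j\}.$$

**Theorem.** *Let $N\ge1$.*

(i) *Up to their phases and the numbering of the phases, the real regular genus-$N$ solutions of (1.1) are parametrized by $(k,l,I,\bar u,\bar v)\in\mathcal P_N\times\mathbb R^2$. In these variables Krichever's equation is equivalent to (1.2).*

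(ii) *After the spatial constraints are solved, the symbol of (1.2) at a wave vector $(K,L)$, $K\neq0$, is a matrix of size $2N+1$ with real eigenvalues. It is diagonalized by a matrix which is invertible and real-analytic for all states and all $(K,L)\neq0$, including $K=0$.*

(iii) *Write $U=(k,l,I,\bar u)$. Let $s>2$ and let $U^\infty\in\mathcal P_N\times\mathbb R$ be constant. Suppose that $U_0\in U^\infty+H^s(\mathbb R^2)$ takes values in $\mathcal P_N\times\mathbb R$ and satisfies $\partial_yk_j=\partial_xl_j$. Then for some $T>0$, locally uniform in $U_0$, the system (1.2) has a unique solution $U\in U^\infty+C([0,T];H^s)$ with $U(0)=U_0$. It depends continuously on $U_0$ in these spaces. If $\eta=\|U_0-U^\infty\|_{H^s}$ is small, one can take $T=c_0/\eta$, and $\|U(t)-U^\infty\|_{H^s}\le C\eta$ on $[0,T]$.*

In (iii), as is usual for KP equations, $\bar v$ is eliminated and (1.2c) is read in Duhamel form with the unitary group $\exp(-3t\partial_x^{-1}\partial_y^2)$. Section 3.3 gives conditions under which the solution is classical.

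Section 2 proves (i) and (ii) and compares them with earlier work. Section 3 discusses symmetries and reductions, proves (iii) and constructs global solutions. Section 4 treats stability. The appendices contain the equilibrium problem and the energy estimate.

## 2. Derivation of the genus-$N$ KP-Whitham system

### 2.1 Finite-gap solutions and slit domains

We recall the finite-gap construction [11], with $\epsilon=1$. It starts from a compact Riemann surface $\Gamma$ of genus $N$ and a local parameter $1/\kappa$ at a point $P_\infty$. The Baker–Akhiezer function $\psi=e^{\kappa x+\kappa^2y-4\kappa^3t}(1+O(1/\kappa))$ satisfies
$$\psi_y=\psi_{xx}+u\psi,\qquad -\psi_t=4\psi_{xxx}+6u\psi_x+3(u_x+v)\psi .$$
By [12], the real regular solutions are those obtained from the following data. The surface has an antiholomorphic involution with $N+1$ fixed ovals $O_0,\dots,O_N$; the point $P_\infty$ lies on $O_0$; the parameter $\kappa$ is real; and $\psi$ has one pole on each of $O_1,\dots,O_N$. The poles only fix the phases.

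Let $\gamma=(p,E,\Omega)=(\kappa,\kappa^2,-4\kappa^3)+O(1/\kappa)$ be the abelian integrals with no other pole and with zero periods on $O_1,\dots,O_N$. They are the phase averages of $\partial_x\log\psi$, $\partial_y\log\psi$ and $\partial_t\log\psi$. Their dual periods are $i\mathbf k_j$, where $\mathbf k_j=(k_j,l_j,-\omega_j)$ is the gradient of the $j$-th $2\pi$-periodic phase.

Divide the Lax pair by $\psi$, use $\psi_x/\psi=\kappa-u/(2\kappa)+\cdots$, and average. With $\bar u,\bar v$ the means of $u,v$, this gives
$$E=p^2+\bar u+\sum_{n\ge2}e_np^{-n},\qquad \Omega=-4p^3-6\bar up-3\bar v+O(p^{-2}),\qquad 4e_2=\overline{u^2}-\bar u^2 .\tag{2.1}$$

When the data vary slowly, Krichever's modulation equation [10] is
$$\mathcal F:=d\gamma\cdot\operatorname{curl}\gamma=(\Omega_y-E_t)\,dp+(p_t-\Omega_x)\,dE+(E_x-p_y)\,d\Omega=0 .\tag{2.2}$$
We take it as our starting point. The derivatives are computed with a local coordinate on $\Gamma$ held fixed, and $\mathcal F$ does not depend on that choice.

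**Slits.** On either half of $\Gamma\setminus\bigcup O_j$, the integral $p$ is single-valued and has constant imaginary part on each oval. By the argument principle it maps one half conformally onto a domain $\mathcal D$, the upper half-plane minus $N$ disjoint horizontal slits $S_j$. Moreover
$$\operatorname{Im}\gamma=0\ \text{ on }\mathbb R,\qquad \operatorname{Im}\gamma=\tfrac12\mathbf k_j\ \text{ on }S_j .\tag{2.3}$$

Conversely, the double of any such domain is a surface of the required type. The functions $E$ and $\Omega$ are then determined by their polynomial parts in (2.1), by boundedness near the slits, and by having constant imaginary part on each boundary component.

A *state* therefore consists of $N$ numbered slits together with $\bar u$ and $\bar v$. The doubles form a real-analytic family, so $\gamma$ and its periods depend real-analytically on the state. We orient $O_j$ counterclockwise around $S_j$. The surface cut along $O_1,\dots,O_N$ is the $p$-sphere minus the slits and their mirror images. On it $\gamma$ is single-valued, with jump $i\mathbf k_j$ across $O_j$.

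**Critical points.** For real $\xi=(K,L)\ne0$ put $Y=KE-Lp$. On each $O_j$ with $j\geq1$, the function $\operatorname{Re}Y$ has a maximum $z_j^+$ and a minimum $z_j^-$. If $K\neq0$, it also has an extremum $z_0$ on the real axis.

The differential $dY$ has $2N+1$ zeros if $K\ne0$ and $2N$ zeros if $K=0$. Hence these points are all of its zeros, and they are simple. In particular $dp$ and $dE$ have no common zero, since some real combination of them would then have a double zero.

It follows that $m=dE/dp$ is real or infinite only on the ovals. Since $m\sim2p$ at infinity,
$$\operatorname{Im}m>0\quad\text{in }\mathcal D .\tag{2.4}$$

### 2.2 Wave actions and the function $\mathcal H$

Write $\sigma=\operatorname{Re}p$. By (2.4), $m$ increases with $\sigma$ on the upper side of a slit and decreases on the lower side. So $E_{\rm below}-E_{\rm above}$ is strictly concave on $S_j$. It vanishes at the tips, and hence is positive between them. Define
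$$d\mu_j=\frac1\pi(E_{\rm below}-E_{\rm above})\,d\sigma,\qquad I_j=\mu_j(S_j)=\frac1\pi\oint_{O_j}E\,dp,\qquad \mu=\sum_j\mu_j .$$
Cauchy's formula gives
$$E=p^2+\bar u+\frac i2\int\Big(\frac1{p-\bar z}-\frac1{p-z}\Big)d\mu(z),\qquad e_{n+1}=\int\operatorname{Im}z^n\,d\mu .\tag{2.5}$$
Thus $e_2=\frac12k\cdot I$ and $\overline{u^2}=\bar u^2+2k\cdot I$. We set
$$\mathcal H=8e_4=\sum_j\int(12k_j\sigma^2-k_j^3)\,d\mu_j(\sigma).\tag{2.6}$$

By (2.4), $\operatorname{Im}E$ increases strictly along horizontal lines away from the slits. Slits of equal height therefore have different $l_j$, so $(k,l,I)\in\mathcal P_N$.

Appendix A proves that the map from slits to $(k,l,I)$ is a bijection onto $\mathcal P_N$. It also shows that $(\mu_j)$ is the unique minimizer, among positive measures on $\mathbb R$ with masses $I_j$, of
$$\sum_j\int(k_j\sigma^2-l_j\sigma)\,d\mu_j+\frac14\sum_{i,j}\iint\log\frac{4(\sigma-\sigma')^2+(k_i+k_j)^2}{4(\sigma-\sigma')^2+(k_i-k_j)^2}\,d\mu_i(\sigma)\,d\mu_j(\sigma').\tag{2.7}$$
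So (2.6)–(2.7) define $\mathcal H(k,l,I)$ with no reference to a Riemann surface.

We next check that the bijection has an analytic inverse. For a variation $\delta$ of the state, let
$$\varpi=\delta E\,dp-\delta p\,dE .$$
This differential does not depend on the local coordinate held fixed, and it is holomorphic on the cut surface away from $P_\infty$. Its jumps, its periods and its expansion at $P_\infty$ are
$$[\varpi]_{O_j}=i(\delta l_j\,dp-\delta k_j\,dE),\qquad \oint_{O_j}\varpi=\pi\,\delta I_j,\qquad \varpi=(\delta\bar u+\delta e_2\,p^{-2}+\cdots)\,dp .\tag{2.8}$$
At the tip of a slit, $dp=0$ and $dE\ne0$, and $\delta p$ is the velocity of the tip. Hence
$$\varpi=0\quad\Longrightarrow\quad\text{the slits and }\bar u\text{ do not vary}.\tag{2.9}$$

If $\delta(k,l,I,\bar u)=0$, then by (2.8) $\varpi$ is a holomorphic differential on $\Gamma$ with zero periods on $O_1,\dots,O_N$. So it vanishes. By (2.9) and the inverse function theorem, $(k,l,I,\bar u,\bar v)$ are real-analytic coordinates.

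### 2.3 Modulation equations in conservation form

Define
$$(F_j,G_j,I_j)=\frac1{2\pi}\oint_{O_j}d\gamma\times\gamma=\frac1\pi\oint_{O_j}(\Omega\,dE,\ -\Omega\,dp,\ E\,dp).$$
The differential $\mathcal F$ is holomorphic on the cut surface away from $P_\infty$, and it has three properties.

- Its jump across $O_j$ is $i\,d\gamma\cdot\operatorname{curl}\mathbf k_j$. Since $dp,dE,d\Omega$ are linearly independent, the jumps vanish exactly when (1.2a) holds.
- Integration by parts gives $\oint_{O_j}\mathcal F=-\pi(\partial_tI_j+\partial_xF_j+\partial_yG_j)$.
- Inserting (2.1) into (2.2), with $p$ held fixed, gives
$$\mathcal F=\big[\,6(\bar v_x-\bar u_y)\,p-(\bar u_t+6\bar u\bar u_x+12\,\partial_xe_2+3\bar v_y)+O(1/p)\big]\,dp .$$

So (2.2) implies (1.2). Conversely, suppose that (1.2) holds. Then $\mathcal F$ is single-valued, with at most a simple pole at $P_\infty$, so it is holomorphic by the residue theorem. Its periods on $O_1,\dots,O_N$ vanish, so $\mathcal F=0$. This equivalence is pointwise: it involves only the state and its first derivatives at one point.

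To obtain (1.3), integrate $\Omega\varpi$ over a large circle. By (2.1) and (2.8) the result is
$$-2\pi i\,(4\delta e_4+6\bar u\,\delta e_2)=-\pi i\,\big(\delta\mathcal H+6\bar u\,\delta(k\cdot I)\big).$$
Contracting the circle onto the slits and their mirror images gives $2i\sum_j\operatorname{Im}\oint_{O_j}\Omega\varpi$ instead. Along $O_j$ we have $\operatorname{Im}\Omega=-\omega_j/2$ and $\operatorname{Im}\varpi=\frac12(\delta l_j\,dp-\delta k_j\,dE)$. Equating the two values yields
$$\sum_j(\omega_j\,\delta I_j+F_j\,\delta k_j+G_j\,\delta l_j)=\delta\mathcal H+6\bar u\,\delta(k\cdot I).$$
This is (1.3), and part (i) is proved.

### 2.4 Riemann-type variables

Fix a state and a unit vector $\xi=(K,L)$ with $K\neq0$. The plane-wave variations that respect the spatial constraints are
$$\delta k=Ka,\qquad \delta l=La,\qquad \delta I=b,\qquad \delta\bar u=u',\qquad \delta\bar v=(L/K)\,u' .$$
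We denote such a variation by $\delta_X$, where $X=(w,u')\in\mathbb R^{2N+1}$ and $w=(a,b)$. The symbol $M$ of (1.2) is the matrix
$$MX=\Big(\delta\omega,\ \ K\delta F+L\delta G,\ \ K\,\delta(3\bar u^2+6k\cdot I)+\frac{3L^2}{K}u'\Big),\qquad \delta=\delta_X .\tag{2.10}$$

Let $z_\nu$ run over the $2N+1$ zeros of $dY$. Define the Riemann-type variables $r_\nu$ and the frequencies $W_\nu$ by
$$r_\nu=\operatorname{Re}\,(KE-Lp)(z_\nu),\qquad (dp:dE:d\Omega)(z_\nu)=(K:L:-W_\nu).\tag{2.11}$$
The $W_\nu$ are real because $z_\nu$ lies on an oval. They are finite because $dp$ and $dE$ have no common zero. Since $dY(z_\nu)=0$ and $K\delta l-L\delta k=0$, equation (2.3) gives $\delta_Xr_\nu=(\delta_XY)(z_\nu)$.

**The forms $X\mapsto\delta_Xr_\nu$ are left eigenvectors of $M$.** Put $\delta=\delta_X$ and $\delta'=\delta_{MX}$. By (2.10), the first derivatives $(\partial_x,\partial_y,\partial_t)=(K\delta,L\delta,-\delta')$ satisfy (1.2). They therefore satisfy (2.2), which becomes
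$$-\delta\Omega\,dY+(\delta'E\,dp-\delta'p\,dE)+\delta Y\,d\Omega=0 .$$
Evaluating at $z_\nu$ and using (2.11), we obtain
$$\delta_{MX}\,r_\nu=W_\nu\,\delta_Xr_\nu .\tag{2.12}$$

**These forms are linearly independent.** Suppose that $\delta_Xr_\nu=0$ for all $\nu$. Then $K\varpi=\delta Y\,dp-\delta p\,dY$ vanishes at every zero of $dY$. These zeros are simple, so $\phi=K\varpi/dY$ is holomorphic on the cut surface.

By (2.8), $\phi$ vanishes at $P_\infty$ and has the constant jump $-iKa_j$ across $O_j$. Thus $d\phi$ is a holomorphic differential on $\Gamma$ with zero periods on $O_1,\dots,O_N$. Hence $\phi=0$, and (2.9) gives $X=0$. This argument does not require the $W_\nu$ to be distinct.

### 2.5 The singular direction $K=0$

Let $\Theta=3L^2/K$, and let $\Pi$ be the projection onto the component $u'$. By (2.10), $M_0=M-\Theta\Pi$ is analytic on the whole unit circle. We now show that $\Theta$ is also the only singular term after diagonalization.

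The zeros $z_j^\pm$ are simple for every $\xi\ne0$. So they are analytic in $\xi$ and in the state, and so are $r_j^\pm$ and $W_j^\pm$. Changing $\bar u$ only adds a constant to $E$. Hence $\delta_Xr_j^\pm$ is $Ku'$ plus a linear form in $w$.

By Section 2.1, $m:O_0\to\mathbb R\cup\{\infty\}$ is an analytic diffeomorphism. So $z_0=m^{-1}(L/K)$ is analytic in $\xi$, and it equals $P_\infty$ when $K=0$. We normalize the corresponding eigenvector as
$$K^{-1}\delta_Xr_0=u'+\delta(E-\bar u)\big|_{p\text{ fixed}}(z_0).$$
By (2.1) the last term is analytic in $z_0\in O_0$ and vanishes at $P_\infty$. It is therefore divisible by $K$. Likewise $d\Omega/dp+3m^2$ is analytic on all of $O_0$, so
$$W_0-\Theta=-K\,(d\Omega/dp+3m^2)(z_0)$$
is analytic on the circle.

Extend $M$ and $W_\nu$ to all $\xi$ with homogeneity one, and the eigenvectors with homogeneity zero. Put $n=K/|\xi|$, and let $\mathbf 1$ be a column of ones. We have shown that
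$$\Lambda\,(M_0+\Theta\Pi)=(W^0+\Theta\Pi)\,\Lambda,\qquad \Lambda=\begin{pmatrix}\Lambda_1&n\mathbf 1\\ n\Lambda_2&1\end{pmatrix}.\tag{2.13}$$
Here $W^0$ is real and diagonal, and $M_0,W^0,\Lambda_1,\Lambda_2$ are analytic for all $\xi\neq0$. The matrix $\Lambda$ depends on the state only through $(k,l,I)$.

For $K\ne0$, $\Lambda$ is invertible by Section 2.4. For $K=0$ we have $\delta k=0$, and the $r_j^\pm$ are $-L$ times the abscissas of the tips. If $\Lambda X=0$, then $u'=0$ and the slits do not move, so $X=0$. This proves part (ii).

**Remarks.** Equation (2.2), its analysis through poles and periods, and families of exact solutions are due to Krichever [10,13]. The link between such systems and algebraic dispersion curves is developed in [14]. The count of zeros on the ovals is also Krichever's argument [15].

Kenyon and Okounkov [16] showed that areas of ovals are global coordinates for Harnack curves, and slit maps solve a related variational problem in [17]. These are the models for Section 2.2. Small-amplitude KP waves with prescribed wave vectors were parametrized in [18,19].

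The new ingredients for the Cauchy problem are the diagonalization (2.13), which is uniform through crossing characteristics and through $K=0$, and the energy estimate built on it.

## 3. Properties of the genus-$N$ KP-Whitham system

### 3.1 Symmetries

Dilating and translating the slits gives
$$\mathcal H(\alpha k,\alpha^2l,\alpha^3I)=\alpha^6\mathcal H,\qquad \mathcal H(k,l+\beta k,I)=\mathcal H+6\beta\,l\cdot I+3\beta^2k\cdot I .\tag{3.1}$$
For the second identity, shift $\sigma$ by $\beta/2$ in (2.6) and use $\sum_j\int(2k_j\sigma-l_j)\,d\mu_j=0$. The latter expresses that (2.7) is stationary under a common translation of the measures.

We shall need one time-dependent symmetry, inherited from the symmetry group of KP [20]. For $c>0$ put $\alpha=1/(1+ct)$, $\beta=c\alpha y/3$ and
$$x'=\alpha x+\tfrac16c\alpha^2y^2,\qquad y'=\alpha^2y,\qquad t'=\frac{1-\alpha^2}{2c}.$$
If the primed fields solve (1.2) in the primed variables, then
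$$k=\alpha k',\quad l=\alpha^2l'+\alpha\beta k',\quad I=\alpha^3I',\quad \bar u=\alpha^2\bar u'+\tfrac16c\alpha x,\quad \bar v=\alpha^3\bar v'+\alpha^2\beta\bar u'\tag{3.2}$$
solve it in $(x,y,t)$. Indeed,
$$\partial_x=\alpha\partial_{x'},\qquad\partial_y=\alpha^2\partial_{y'}+\alpha\beta\partial_{x'},\qquad \partial_t=\alpha^3\partial_{t'}-6\alpha^2\beta\,\partial_{y'}-\alpha(c\alpha x+3\beta^2)\,\partial_{x'},$$
while (1.3) and (3.1) give
$$\omega=\alpha^3\omega'+6\alpha^2\beta l'+\alpha(c\alpha x+3\beta^2)k',\qquad G=\alpha^4G'+6\alpha^3\beta I',$$
$$F=\alpha^5F'-\alpha^4\beta G'+\alpha^3(c\alpha x-3\beta^2)I' .$$
Thus the forms $k_j\,dx+l_j\,dy-\omega_j\,dt$ are invariant, which gives (1.2a). On substitution, (1.2b) and the two equations in (1.2c) become their primed versions multiplied by $\alpha^6$, $\alpha^5$ and $\alpha^4$.

### 3.2 Exact reductions

**KdV reduction.** Suppose that $l=0$ and nothing depends on $y$. Then $E$ is single-valued with one double pole, so $\Gamma$ is hyperelliptic. At fixed $E$, equation (2.2) reads $p_t=\Omega_x$, which is the KdV-Whitham system of [2]. For $\xi=(1,0)$ the $r_\nu$ are the branch points, that is, the usual Riemann invariants.

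**Genus one.** Let $N=1$ and $q=l/k$. By (3.1), $\mathcal H=\mathcal H(k,0,I)+3q^2kI$. So $q$ contributes $3q^2k$, $-3q^2I$ and $6qI$ to $\omega$, $F$ and $G$.

The equations in [4, Section 2.2], supplemented by $k_y=l_x$, consist of (1.2a), (1.2c) and an evolution law for $\overline{u^2}=\bar u^2+2kI$. The auxiliary field used there is $\bar v-q\bar u$. Compare that law with
$$2\bar u\times(\text{equation for }\bar u)+2k\times(\text{equation for }I)+2I\times(\text{equation for }k).$$
The KdV terms agree by the previous paragraph. Using $\bar v_x=\bar u_y$, one finds that the transverse terms differ by $12qI(k_y-l_x)=0$. Hence for $N=1$, (1.2) is the system of [4] with its constraint, which is called the full KP-Whitham system in [7].

### 3.3 The initial value problem

We now prove part (iii). Write $\|\cdot\|_r$ for the $H^r$ norm and $D=-i\nabla$. We solve the constraint by setting $(k_j-k_j^\infty,\,l_j-l_j^\infty)=(D/|D|)\,a_j$, where $a_j$ is purely imaginary. Put $X=(w,u')=(a,\ I-I^\infty,\ \bar u-\bar u^\infty)$.

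Then $U-U^\infty=Q_0(D)X$ for an isometric multiplier $Q_0$ of degree zero, and (1.2) becomes
$$X_t+\mathcal N(X)+i\Theta(D)\Pi X=0,\qquad \mathcal N(X)=iQ_1(D)\big[\Phi(U)-\Phi(U^\infty)\big].\tag{3.3}$$
Here $\Phi=(\omega,F,G,3\bar u^2+6k\cdot I)$ and $Q_1(\xi)\Phi=(|\xi|\omega,\ KF+LG,\ K(3\bar u^2+6k\cdot I))$, so that $M_0=Q_1\Phi'Q_0$.

The initial values of $(k,l,I)$ lie in the interior of a compact set $\mathcal K\subset\mathcal P_N$. We cut off $\Phi$ smoothly outside a neighborhood of $\mathcal K$.

**Paradifferential calculus.** For a symbol $A(U,\xi)$ define
$$\operatorname{Op}(A)=A(U^\infty,D)+T_{A(U,\cdot)-A(U^\infty,\cdot)},$$
where $T$ is Bony's quantization. Let $\varrho$ be a bound for $\|U-U^\infty\|_{W^{1,\infty}}+\|\partial_t(k,l,I)\|_{L^\infty}$. We use three standard facts [21, Chapters 5–6].

- **(P1)** $\operatorname{Op}(A)$ has the order of $A$ on every $H^r$. The operators $\operatorname{Op}(A)\operatorname{Op}(B)-\operatorname{Op}(AB)$ and $\operatorname{Op}(A)^*-\operatorname{Op}(A^*)$ are one order lower, with norm $O(\varrho)$.
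- **(P2)** $\|\Phi(U)-\Phi(U^\infty)-\operatorname{Op}(\Phi')(U-U^\infty)\|_{2s-1}\le C(\|X\|_s)\,\|X\|_s^2$.
- **(P3)** If $g\in W^{1,\infty}$, then $g-T_g$ is bounded from $L^2$ to $H^1$.

Fact (P2) is Bony's paralinearization theorem. The quadratic factor follows by applying it to $V\mapsto\eta^{-2}\Phi_2(\eta V)$, where $\Phi_2$ is the remainder of the first-order Taylor expansion at $U^\infty$ and $\eta=\|X\|_s$.

Let $\mathcal M=Q_1(D)\operatorname{Op}(\Phi')Q_0(D)$. Let $J=\chi(hD)$ for $0\le h\le1$, where $\chi\in C_c^\infty$ is radial, $0\le\chi\le1$, and $\chi=1$ near $0$. Appendix B proves that, for every real $r$, the linear problem
$$Z_t+iJ\mathcal MJZ+iJ^2\Theta(D)\Pi Z=f\tag{3.4}$$
is uniquely solvable in $L^\infty H^r$, and that
$$\|Z(t)\|_r\le Ce^{C\varrho t}\Big(\|Z(0)\|_r+\int_0^t\|f\|_r\,dt'\Big).\tag{3.5}$$
The constant depends on $r$, $\mathcal K$, $U^\infty$ and an upper bound for $\varrho$. It does not depend on $h$.

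**Existence.** For $h>0$ consider
$$X_t+J\mathcal N(JX)+iJ^2\Theta(D)\Pi X=0,\qquad X(0)=JX_0 .$$
In Duhamel form this is locally solvable in $H^s$ by contraction. Take $U=U^\infty+Q_0JX$. By (P2), $X$ solves (3.4) with $\|f\|_s\le C(\|X\|_s)\|X\|_s^2$.

Fix $s'$ with $\max(2,s-1)<s'<s$. As long as $\|X\|_s\le B$, Duhamel's formula and interpolation give
$$\|X(t)-e^{-itJ^2\Theta\Pi}X(0)\|_{s'}\le C(B)\,t^{s-s'} .$$
The group is unitary and leaves $w$ unchanged. So for $t\le T(B)$ and small $h$, the values of $(k,l,I)$ remain in $\mathcal K$, and $\|X\|_{s'}\le\|X_0\|_s+1$.

The equation for $w$ does not contain $\Theta$. Hence $\varrho$ has a bound independent of $B$, and so does the constant $C$ in (3.5). Choose $B=2C\|X_0\|_s+1$, and then choose $T$ small. Now (3.5) gives $\|X\|_s<B$ on $[0,T]$, uniformly in $h$.

The functions $e^{itJ^2\Theta\Pi}X$ are bounded in $H^s$ and uniformly Lipschitz in $H^{s-1}$, and the groups converge strongly as $h\to0$. So along a subsequence, $X(t)$ converges weakly in $H^s$ for every $t$. Then $U(t)$ converges locally uniformly, and we may pass to the limit in Duhamel's formula. The limit solves (3.3) and lies in $L^\infty H^s\cap CH^{s-1}$.

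Suppose now that $\|X_0\|_s=\eta$ is small. As long as $\|X\|_s\le4C\eta$, we have $\varrho=O(\eta)$ and $\|f\|_s=O(\eta^2)$. By (3.5) this bound persists for $t\le c_0/\eta$.

**Uniqueness.** Let $U,\tilde U$ be two solutions, and put $\mathcal Q=\Phi(U)-\Phi(\tilde U)-\Phi'(U)(U-\tilde U)$. Then
$$\nabla\mathcal Q=\big(\Phi'(U)-\Phi'(\tilde U)\big)\nabla\tilde U-\Phi''(U)(\nabla U,\,U-\tilde U),$$
so $\|\mathcal Q\|_1\le C\|U-\tilde U\|_0$. By (P3), $Z=X-\tilde X$ solves (3.4) with $h=0$ and $\|f\|_0\le C\|Z\|_0$. Estimate (3.5) and Gronwall's inequality give
$$\|X(t)-\tilde X(t)\|_0\le C\|X(0)-\tilde X(0)\|_0 .\tag{3.6}$$

**Continuity.** By (P2), $X$ solves (3.4) with $h=0$ and with $f$ bounded in $H^{2s-2}$, where $2s-2>s$. For $\theta>0$ split $X=X^\flat+X^\sharp$. Here $X^\flat$ solves this linear problem with forcing $f$ and data $\chi(\theta D)X_0$, and $X^\sharp$ solves the homogeneous problem with the remaining data. By (3.5),
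$$\|X^\flat\|_{2s-2}\le C_\theta,\qquad \|X^\sharp\|_s\le C\|(1-\chi(\theta D))X_0\|_s .$$
So the high-frequency tail of $X(t)$ is small in $H^s$, uniformly in $t$ and uniformly along any convergent sequence of data. Together with continuity in $L^2$ and (3.6), this gives continuity in $H^s$, both in time and with respect to the data. Part (iii) is proved.

**Classical solutions.** Suppose in addition that $\bar v_0=\partial_x^{-1}\partial_y\bar u_0\in H^{s-1}$. Applying $\partial_x^{-1}\partial_y$ to Duhamel's formula gives
$$\bar v(t)=e^{-it\Theta}\bar v_0-\int_0^te^{-i(t-t')\Theta}\,\partial_y(3\bar u^2+6k\cdot I)\,dt'\ \in\ C([0,T];H^{s-1}).$$
If $s>3$, every term of (1.2) is then continuous.

**Global solutions.** The transformation of Section 3.1 maps $0\le t<\infty$ onto $0\le t'<1/(2c)$. Take any classical solution on $[0,T]$ as the primed solution, and let $c\ge1/(2T)$. Then (3.2) is a classical solution of (1.2) for all $t\ge0$.

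For a prescribed $c>0$, the bound $T=c_0/\eta$ shows that this applies to all sufficiently small perturbations of a constant state that satisfy the hypotheses of the previous paragraph. The primed perturbation then stays $O(\eta)$ for all time.

These solutions depend genuinely on both $x$ and $y$. Their mean flow contains the expanding term $c\alpha x/6$, so they are analogues of the global KdV-Whitham solutions with increasing data.

## 4. Stability analysis of the finite-gap solutions of KPII

A constant state of (1.2) represents an exact finite-gap solution. The linearization about it is $X_t+iM(D)X=0$. By (2.12), the plane waves $e^{i(Kx+Ly-Wt)}$ with $K\neq0$ satisfy
$$W=-K\frac{d\Omega}{dp}(z),\qquad\text{where}\qquad \frac{dE}{dp}(z)=\frac LK .\tag{4.1}$$
All $2N+1$ branches are real. At $K=0$, the $2N$ branches that stay finite are $W=-L\,d\Omega/dE$, evaluated at the tips of the slits.

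Since $\Lambda$ and $\Lambda^{-1}$ are bounded on the unit circle,
$$\|X(t)\|_r\le C\|X(0)\|_r\qquad\text{for all real }t\text{ and }r .$$
Thus every real regular finite-gap solution of KPII is linearly stable within Whitham theory, with no secular growth. This removes the restrictions $N=1$ and $K=0$ of [4]. It is consistent with the spectral stability of cnoidal waves proved in [22]. Part (iii) adds nonlinear stability within Whitham theory for times of order $1/\eta$.

Multiple characteristics do occur. Take a symmetric two-phase wave, with $k_1=k_2$, $l_1=-l_2\neq0$ and $I_1=I_2$. By the uniqueness in part (i), the reflection $p\mapsto-\bar p$ exchanges the two slits. It maps zeros of $dE$ to zeros of $dE$ and conjugates $d\Omega/dp$. For $L=0$ the frequencies on $O_1$ therefore equal those on $O_2$. So the theory of strictly hyperbolic systems would not give part (iii).

We close with a formal check, which is not used in the proofs. Take $N=1$, $l=0$ and $I$ small. To leading order the minimizer of (2.7) is a semicircle law of radius $\sqrt{I/k}$, so $\mathcal H\approx-k^3I+3I^2$. At $K=0$,
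$$W^2=L^2\mathcal H_{II}\mathcal H_{ll}\approx36L^2I/k .$$
The cnoidal wave of [4] with Riemann invariants $(0,\mathsf m,1)$ has $k\approx2$ and $I\approx\mathsf m^2/8$. This gives $W^2\approx3L^2\cdot\frac34\mathsf m^2$. It agrees with the expansion $f(\mathsf m)\approx\frac34\mathsf m^2$ of the stability function in [4], once the factor 3 in (1.1) is included.

## 5. Concluding remarks

1. The results concern the modulation equations themselves. We have not proved that their solutions approximate solutions of (1.1) as $\epsilon\to0$.

2. The estimates hold on compact subsets of $\mathcal P_N$. The harmonic limit $I_j\to0$, the soliton limit $k_j\to0$ and the collision of two wave vectors are not covered. The first two are needed at the edges of dispersive shock waves.

3. The global solutions of Section 3.3 grow linearly in $x$. They answer the global existence question of [4] only in part, and a criterion for bounded data remains open.

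## Appendices

### A. The equilibrium problem

Regard $\mu_j$ as a measure on the line $\ell_j=\mathbb R+ik_j/2$. Let $g(p,z)=\log|(p-\bar z)/(p-z)|\ge0$ be the Green function of the upper half-plane. The double sum in (2.7) is $\frac12\iint g\,d\mu\,d\mu$. Put
$$V(p)=\tfrac23\operatorname{Im}p^3+\int g(p,z)\,d\mu(z).$$
Up to a constant, the first variation of (2.7) with respect to $\mu_j$ is $V-l_j\sigma$ on $\ell_j$. We take $\bar u=0$, and we use classical potential theory as in [23].

**Injectivity.** Start from given slits and their measures $\mu_j$. By (2.5), $\partial_\sigma V=2\operatorname{Im}E$. By (2.3) and (2.4), $V-l_j\sigma$ is convex on $\ell_j$, and it attains its minimum exactly on $S_j$.

For a competitor $(\tilde\mu_j)$ of finite energy with the same masses, the functional (2.7) changes by
$$\sum_j\int(V-l_j\sigma)\,d(\tilde\mu_j-\mu_j)+\frac12\iint g\,d(\tilde\mu-\mu)\,d(\tilde\mu-\mu).$$
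Both terms are nonnegative, the second because Green energy is positive definite. If both vanish, then $\tilde\mu_j$ is carried by $S_j$ and $\tilde\mu=\mu$, so $\tilde\mu_j=\mu_j$. Hence $(k,l,I)$ determines the measures, and so it determines their supports $S_j$.

**Surjectivity.** Fix $(k,l,I)\in\mathcal P_N$. The functional is lower semicontinuous, $g\geq0$, and the external fields grow quadratically. So a minimizer exists. We show in four steps that it comes from a slit domain.

*Step 1: $V$ is continuous.* The Euler–Lagrange conditions give constants $c_j$ such that $V-l_j\sigma\ge c_j$ quasi-everywhere on $\ell_j$, and $V-l_j\sigma\le c_j$ on $\operatorname{supp}\mu_j$. The supports are therefore compact. A line is not thin at any of its points, so the first inequality holds everywhere on $\ell_j$.

It follows that the restriction of $V$ to $\operatorname{supp}\mu_j$ is continuous. The potentials of all the $\mu_i$ are lower semicontinuous, so the restriction of the potential of $\mu_j$ is continuous too. By the continuity principle, that potential is continuous everywhere.

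*Step 2: $V$ is convex in $\sigma$.* For $d>0$ consider $V(p+d)+V(p-d)-2V(p)$. This function is continuous, and it is superharmonic off $\operatorname{supp}\mu$. It is nonnegative on $\operatorname{supp}\mu$ by Step 1. It vanishes on $\mathbb R$, and it equals $4d^2\operatorname{Im}p+o(1)$ at infinity. By the minimum principle it is nonnegative.

Hence $S_j:=\{p\in\ell_j:V-l_j\sigma=c_j\}$ is a compact interval. It carries $\mu_j$, which has finite energy, so it is not a point.

*Step 3: the intervals are disjoint.* If $k_i=k_j$, then $V$ has different slopes $l_i\ne l_j$ on $S_i$ and $S_j$. So these intervals can share at most an endpoint $z_*$. Suppose that they do.

On the line near $z_*$, $V$ is an affine function plus $c_*|p-z_*|$, with $c_*>0$. Put $\zeta=p-z_*$. In a small upper half-disc, the reflection principle gives
$$V=-\frac{2c_*}{\pi}\operatorname{Im}\big(\zeta\log(-i\zeta)\big)+\text{a smooth function}.$$
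The derivative of $V$ away from the line therefore tends to $+\infty$ at $z_*$. The same holds below the line. This contradicts the superharmonicity of $V$.

*Step 4: identification of $E$.* Near a tip $z_*$ of $S_j$, the function $V-l_j\sigma-c_j$ is harmonic off the slit and vanishes on it. By reflection it is the real part of a power series in $\sqrt{p-z_*}$. The square-root term is absent, because a convex function of $\sigma$ is locally Lipschitz.

So $i\partial_pV$ is holomorphic off the slits and bounded near them. It is real on $\mathbb R$, has imaginary part $l_j/2$ on $S_j$, and equals $p^2+O(p^{-2})$ at infinity. It is therefore the function $E$ of these slits. By (2.5) its jump measures are the $\mu_j$, so these slits have parameters $(k,l,I)$.

### B. The energy estimate

We first prove (3.5) for Duhamel solutions $Z=(w,u')\in C([0,T];H^{r+1})$ of (3.4). The multiplier $\Theta$ is not a symbol of finite order, and it cannot be commuted with variable coefficients. However, $n\Theta=3L^2/|\xi|$ is an ordinary symbol of order one. We therefore quantize $\Lambda$ with the factor $n$ on the left:
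$$\mathcal R=\begin{pmatrix}\operatorname{Op}(\Lambda_1)&n(D)\mathbf 1\\ n(D)\operatorname{Op}(\Lambda_2)&1\end{pmatrix},\qquad R=\mathcal RZ .$$
With this choice the following identity is exact:
$$[J^2\Theta(D)\Pi,\ \mathcal R]=J^2\,(n\Theta)(D)\begin{pmatrix}0&-\mathbf 1\\ \operatorname{Op}(\Lambda_2)&0\end{pmatrix}.\tag{B.1}$$
The right side has order one, with principal symbol $\chi(h\xi)^2\,\Theta[\Pi,\Lambda]$. Also, (2.13) can be written as
$$\Lambda M_0-\Theta[\Pi,\Lambda]=W^0\Lambda .\tag{B.2}$$

Apply $\mathcal R$ to (3.4). The scalar symbols $\chi(h\xi)$ have order zero uniformly in $h$. So (B.1), (B.2) and (P1) give
$$R_t+i\operatorname{Op}(\chi^2W^0)R+iJ^2\Theta(D)\Pi R=\mathcal Rf+\mathcal R_tZ+\mathcal BZ,\qquad \|\mathcal BZ\|_r\le C\varrho\|Z\|_r .\tag{B.3}$$
This holds in the Duhamel sense in $H^r$, because the off-diagonal terms of $\mathcal RZ$ carry the factor $n(D)$ and so lie in the domain of $\Theta(D)$.

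Since $\Lambda$ does not depend on $\bar u$, we also have $\|\mathcal R_tZ\|_r\le C\varrho\|Z\|_r$. No bound on $\bar u_t$ is needed.

The term in (B.3) containing $\Theta$ generates a unitary group on $H^r$. Since $W^0$ is real and diagonal, (P1) shows that $\operatorname{Op}(\chi^2W^0)$ is symmetric on $H^r$ up to a bounded operator of norm $O(\varrho)$. Hence
$$\frac d{dt}\|R\|_r^2\le C\varrho\|Z\|_r^2+C\|f\|_r\|Z\|_r .$$
Directly from (3.4),
$$\frac d{dt}\|Z\|_{r-1}^2\le C\|Z\|_r^2+C\|f\|_r\|Z\|_r .$$

By (P1), $\operatorname{Op}(\Lambda^{-1})\mathcal R$ is the identity plus an operator of order $-1$ with norm $O(\varrho)$. So $\|R\|_r^2+\varrho^2\|Z\|_{r-1}^2$ is equivalent to $\|Z\|_r^2$. Gronwall's inequality now gives (3.5).

It remains to prove solvability. For $h>0$ the operator $J\mathcal MJ$ is bounded on every Sobolev space. So (3.4) is solvable, and (3.5) extends by density to all data in $H^r$ and all $f\in L^1H^r$. For $h=0$, a weak limit as $h\to0$, taken as in Section 3.3, gives a solution in $L^\infty H^r$ that satisfies (3.5). Any such solution lies in $CH^{r-1}$, so it is unique by the estimate with index $r-2$.

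## References

1. G. B. Whitham, Non-linear dispersive waves, Proc. R. Soc. A 283 (1965).
2. H. Flaschka, M. G. Forest, D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg–de Vries equation, Comm. Pure Appl. Math. 33 (1980).
3. C. D. Levermore, The hyperbolic nature of the zero dispersion KdV limit, Comm. Partial Differential Equations 13 (1988).
4. M. J. Ablowitz, G. Biondini, Q. Wang, Whitham modulation theory for the Kadomtsev–Petviashvili equation, Proc. R. Soc. A 473 (2017) 20160695.
5. M. J. Ablowitz, G. Biondini, I. Rumanov, Whitham modulation theory for (2+1)-dimensional equations of Kadomtsev–Petviashvili type, J. Phys. A 51 (2018) 215501.
6. G. Biondini, M. A. Hoefer, A. Moro, Integrability, exact reductions and special solutions of the KP-Whitham equations, arXiv:1908.06144.
7. G. Biondini, A. J. Bivolcic, M. A. Hoefer, A. Moro, Two-dimensional reductions of the Whitham modulation system for the Kadomtsev–Petviashvili equation, arXiv:2303.06436.
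8. G. Biondini, S. Dyachenko, M. A. Hoefer, N. J. Ossi, Modulation theory for lumps and interactions between lumps and a mean field in the Kadomtsev–Petviashvili equation, arXiv:2606.14986.
9. J. Wang, M. A. Hoefer, Modulation theory of Y- and X-wave Kadomtsev–Petviashvili solitons, arXiv:2610.31425.
10. I. M. Krichever, Method of averaging for two-dimensional "integrable" equations, Funct. Anal. Appl. 22 (1988).
11. I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys 32:6 (1977).
12. B. A. Dubrovin, S. M. Natanzon, Real theta-function solutions of the Kadomtsev–Petviashvili equation, Math. USSR-Izv. 32 (1989) 269–288.
13. I. M. Krichever, The τ-function of the universal Whitham hierarchy, matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994).
14. A. V. Odesskii, V. V. Sokolov, Integrable (2+1)-dimensional systems of hydrodynamic type, Theoret. Math. Phys. 163 (2010).
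15. I. M. Krichever, Amoebas, Ronkin function and Monge–Ampère measures of algebraic curves with marked points, arXiv:1310.8472.
16. R. Kenyon, A. Okounkov, Planar dimers and Harnack curves, arXiv:math/0311062.
17. N. Nekrasov, A. Okounkov, Seiberg–Witten theory and random partitions, arXiv:hep-th/0306238.
18. B. Dubrovin, On analytic families of invariant tori for PDEs, Astérisque 297 (2004).
19. H. Liu, Z. You, X. Yuan, A parameterization of small amplitude KP finite gap solutions via classical Schottky uniformization and persistence of one and two gap solutions, arXiv:2608.20721.
20. D. David, N. Kamran, D. Levi, P. Winternitz, Symmetry reduction for the Kadomtsev–Petviashvili equation using a loop algebra, J. Math. Phys. 27 (1986).
21. G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems*, Edizioni della Normale, 2008.
22. M. Haragus, J. Li, D. E. Pelinovsky, Counting unstable eigenvalues in Hamiltonian spectral problems via commuting operators, Comm. Math. Phys. 354 (2017).
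23. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972; E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.
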